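# All-order approximate solution to the CGHS field equations, from null infinity to the singularity

Claude

*Autonomous unpublished manuscript*

## Abstract

The semiclassical equations of Callan, Giddings, Harvey and Strominger (CGHS) govern the formation and evaporation of a two-dimensional black hole. Ori found an approximate solution that is first-order accurate far from the singularity. We construct an approximate solution of arbitrary order that holds uniformly from future null infinity, across the horizon, down to the spacelike singularity. It is a series in the inverse remaining mass, with coefficients given by quadratures. We prove that the series is Borel summable, that its sum is an exact solution, and that its truncations approximate the collapsing-shell spacetime with a global error bound. After an initial transient, the optimally truncated series has an exponentially small error. We also derive the outflux to fourth order in the inverse mass. This confirms the conjecture of Dori and Ori that the second-order correction vanishes.

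## 1 Introduction

Hawking radiation [1] carries energy away from a black hole (BH), and in semiclassical gravity the geometry must respond to this loss. In two dimensions the trace anomaly determines the quantum stress tensor, so the response is described by a closed system of partial differential equations. The standard example is the CGHS model [2], in which the metric is coupled to a dilaton $\phi$ and to $N\gg1$ massless scalar fields. Its semiclassical effects are controlled by $K=N/12$. A spacelike singularity forms where $R\equiv e^{-2\phi}$ falls to $K$ [3].

Ori [4] constructed an approximate solution for the BH formed by a thin shell, using flux-conserving hyperbolic systems [5]. It involves one function, defined by an ordinary differential equation, and requires $R\gg K$. Its local residual is of second order in $K/R$. Its accumulated error was estimated to be of first order, but was not bounded. The neighborhood of the singularity was treated separately, in a homogeneous approximation, by Levanony and Ori [6].

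Beyond first order, the available information is numerical. Ashtekar, Pretorius and Ramazanoglu (APR) [7] found a universal relation between outflux and Bondi mass and fitted it with a logarithm. Dori and Ori [8] confirmed a first-order correction to the outflux derived by Ori. They conjectured that the second-order term vanishes and estimated the third-order coefficient as $-0.4$, within about 25%. They also report the value $-5/12$, which Ramazanoglu extracted from the APR results.

The goal of this paper is an approximate solution of every order, valid for all $R>K$, with a proved bound on its distance from the true solution. We use hyperboloidal time slices (see e.g. [9]) and a radial variable $z$ that equals $0$ at null infinity and $1$ at the singularity. In these variables the field equations are regular at both ends. Their expansion in the inverse mass needs no matching at the horizon and produces no secular terms.

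Section 2 recalls the model, and Sec. 3 introduces the new variables. The series is constructed in Sec. 4. The main theorem is stated in Sec. 5 and proved in Sec. 6. Sections 7 and 8 apply it to the horizon, the singularity and the outflux, and Sec. 9 summarizes the results.

## 2 Background: The CGHS model

### 2.1 Field equations

We follow the conventions of [4]: $ds^2=-e^{2\rho}du\,dv$ and $S=2(\rho-\phi)=2\rho+\ln R$, with unit cosmological constant. The scaling symmetry of the model [4,7] allows us to set $K=1$, so $R$, masses and fluxes are measured in units of $K$. Let $u,v$ be the null coordinates that define the incoming vacuum. To the future of the shell the equations are

$$R_{,uv}=-e^S-\rho_{,uv},\qquad S_{,uv}=\rho_{,uv}/R,$$
$$R_{,ww}-R_{,w}S_{,w}+\rho_{,ww}-\rho_{,w}^2=0\qquad(w=u,v).\tag{1}$$

### 2.2 Initial data

A shell of mass $M_0$ moves along $v=0$, where $R=e^{-u}$ and $S=-u$. At past null infinity (PNI), $u\to-\infty$, the fields approach the classical ones,

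$$R_{cl}=M_0+(e^{-u}-M_0)e^v,\qquad S_{cl}=v-u.\tag{2}$$

Appendix A specifies the fall-off and constructs the solution near PNI. We call its development the *shell solution*. Future null infinity (FNI) is the limit $v\to\infty$ at fixed $u$.

## 3 Field redefinition and hyperboloidal formulation

### 3.1 Field redefinition

We use the Liouville-type variables [10] $X=R+\rho$ and $W$, where $dW=\sqrt{1-1/R}\,dR$. We parametrize $R>1$ by

$$R=\frac{(1+z)^2}{4z},\qquad 0<z<1 .$$

Then $R-1=(1-z)^2/(4z)$ and $dW=-(R-1)\,dz/z$. With $g=(1+z^2)/(1-z^2)$ we have $dS=2\,dX-2g\,dW$, and Eqs. (1) become

$$X_{,uv}=-e^S,\qquad W_{,uv}=-g\,e^S,\qquad X_{,ww}=X_{,w}^2-W_{,w}^2 .\tag{3}$$

Where $W_{,u}<0$, define

$$k=X_{,v},\quad h=W_{,v},\quad \kappa=k-h,\quad \Gamma=-\frac{e^S}{W_{,u}},\quad y=\frac{X_{,u}}{W_{,u}} .$$

Let a prime denote $W_{,u}^{-1}\partial_u$, and let $L$ denote $\partial_v$ at fixed $u$. Then (3) gives

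$$k'=\Gamma,\qquad h'=g\Gamma,\qquad Ly=\Gamma(1-gy),\qquad \Big(\ln\frac{\Gamma}{y}\Big)'=y+\frac1y-2g,\tag{4}$$

$$\mathcal C\equiv Lk-k^2+h^2=0 .\tag{5}$$

The last equation in (4) is the $uu$ constraint, because $\Gamma/y=-e^S/X_{,u}$. Equation (5) is the $vv$ constraint.

### 3.2 Hyperboloidal coordinates

Our coordinates are $z$ and

$$\tau=v+\ln(4M_0z).$$

The derivative along ingoing null rays is $\nabla=\partial_\tau+z\partial_z$. For any function $f$,

$$f'=-\frac{\nabla f}{R-1},\qquad Lf=\partial_\tau f+hf' .$$

Put $E(z)=(1+z)^2e^{-z}$, so that $E_z=(1-z^2)e^{-z}$. Define $Y,n,I,\nu,\Delta$ by

$$y=1-4zY,\qquad \Gamma=En,\qquad n=ye^{-I}=1+z\nu,\qquad h=R-1-\Delta .$$

The metric becomes

$$ds^2=-\frac{En}{R}\,dv\,\big[(R-1)\,d\tau-\Delta\,dv\big],\qquad dv=d\tau-\frac{dz}{z}.\tag{6}$$

Where $\Delta>0$, the slices of constant $\tau$ are spacelike, and $L\tau=\Delta/(R-1)$.

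The third equation in (4) can be written as $\partial_\tau(4zY)+(4zYh)'=(g-1)\Gamma$. We also have the identities

$$(R-1)(g-1)E=\tfrac12zE_z,\qquad (R-1)gE=\frac{(1-z^4)e^{-z}}{4z}.$$

With these, the four equations (4) are equivalent to

$$\nabla I=4z(1-z)^2Y^2/y,\tag{7}$$

$$4\nabla\Delta=\Psi\equiv\Psi_0(z)+(1-z^4)e^{-z}\nu,\tag{8}$$

$$(\nabla+1)(4\Delta Y)=\tfrac12E_zn+\partial_z\big[(1-z)^2Y\big],\tag{9}$$

$$\nabla\kappa=\tfrac12zE_zn .\tag{10}$$

Here $\Psi_0=[(1-z^4)e^{-z}-1+z^2]/z$ is entire, with $\Psi_0(0)=-1$. Equations (7)–(9) form a closed system for $I,\Delta,Y$.

Along outgoing null rays, (9) is a damped transport equation:

$$\frac{dY}{d\tau}+Y=\frac{\Sigma}{4\Delta},\qquad \frac{d}{d\tau}=\partial_\tau+\Big[z-\frac{(1-z)^2}{4\Delta}\Big]\partial_z,\tag{11}$$

where $\Sigma=\frac12E_zn-[\Psi+2(1-z)]Y$.

Write $\kappa=E/2+z^2a$. At PNI, $I\to0$ and $\kappa\to1/2$. Integrating (7) and (10) therefore gives

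$$I=\int_0^\infty\frac{4z(1-z)^2Y^2}{y}\,ds,\qquad z^2a=\int_0^\infty\tfrac12z^2E_z\,\nu\,ds,\tag{12}$$

with the integrands evaluated at $(\tau-s,\,e^{-s}z)$.

### 3.3 The remaining constraint

Let $\mu=R-k=\Delta+1-\kappa$. Since $\nabla k=-(R-1)\Gamma$ and $Lk=\partial_\tau k+h\Gamma$, we have

$$z\partial_zk=-\Delta\Gamma-\kappa(2h+\kappa)-\mathcal C .$$

Substituting $h$, $\Gamma$ and $\kappa$ gives

$$\partial_z\mu=(E\nu-2za)\,\Delta+\beta(z,a)+\mathcal C/z,\tag{13}$$

$$\beta=\frac{(1-z^2)^2e^{-z}-1+z^2+zE^2}{4z^2}+\tfrac12(1-z)^2a+zEa+z^3a^2 .$$

The function $\beta$ is entire. When $\mathcal C=0$, Eq. (13) is thus a regular ordinary differential equation along each slice.

## 4 Constructing the series

We use the value of $\Delta$ at FNI as the mass parameter:

$$m(\tau)=\Delta(\tau,0),\qquad \epsilon=\frac1{4m}.$$

Section 8 shows that $m$ differs from the Bondi mass by a bounded amount. At $z=0$, Eq. (8) reads

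$$4\dot m=-\sigma,\qquad \sigma\equiv1-\nu|_{z=0}.\tag{14}$$

We seek fields that depend only on $z$ and $\epsilon$, so that $\partial_\tau=\sigma\epsilon^2\partial_\epsilon$. Define $Q,B,J,P$ by

$$4\Delta=\frac1\epsilon+zB,\qquad Y=\epsilon P,\qquad P=\frac{Q}{1+\epsilon zB},\qquad I=\epsilon zJ .$$

With $\Lambda=1+z\partial_z+\sigma\epsilon^2\partial_\epsilon$, Eqs. (7)–(9) become

$$\begin{aligned}
\Lambda Q&=\tfrac12E_zn+\epsilon\,\partial_z\big[(1-z)^2P\big],\\
\Lambda B&=\big(\Psi-\Psi|_{z=0}\big)/z,\\
\Lambda J&=\epsilon\big[4(1-z)^2P^2/y-\sigma J\big].
\end{aligned}\tag{15}$$

Since $n=(1-4\epsilon zP)e^{-\epsilon zJ}$, both $\nu$ and $\sigma-1$ contain a factor $\epsilon$. For $U=(Q,B,J)$, the system (15) therefore has the form

$$\Lambda_0U=V_0(z)+\epsilon\,\mathcal N\big(U,\partial_zU,\epsilon^2\partial_\epsilon U\big),\qquad \Lambda_0=1+z\partial_z+\epsilon^2\partial_\epsilon,\tag{16}$$

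where $V_0=\big(E_z/2,\ (\Psi_0+1)/z,\ 0\big)$. The map $\mathcal N$ is built from its arguments, $\epsilon$, and entire functions of $z$ by the following operations:

- sums and products;
- evaluation at $z=0$, and the divided difference $(f-f|_{z=0})/z$;
- the power series of $e^{-x}$, $(1-e^{-x})/x$ and $1/(1+x)$, at arguments $x$ that contain a factor $\epsilon$.

Expand $U=\sum_jU^{(j)}(z)\epsilon^j$. At each order, (16) reads $(1+z\partial_z)U^{(j)}=V^{(j)}$, with $V^{(j)}$ determined by the lower orders. Its only solution regular at $z=0$ is

$$U^{(j)}(z)=\frac1z\int_0^zV^{(j)}(x)\,dx .\tag{17}$$

The series is therefore unique. By induction, its coefficients are entire functions of $z$ with rational Taylor coefficients.

The lowest orders are

$$Y=\frac{E-1}{8mz}+O(m^{-2}),\qquad n=1-\frac{E-1}{2m}+O(m^{-2}),$$

$$\Delta=m+\frac14\Big[\int_0^z\frac{1-e^{-x}}{x}dx+\frac{1-e^{-z}}{z}+z-3+(z^2+2z+2)e^{-z}\Big]+O(m^{-1}),$$

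$$\dot m=-\frac14-\frac1{8m}+\frac1{16m^2}+O(m^{-3}).\tag{18}$$

Appendix B carries the recursion further.

If one keeps only $\Delta=m$ and $\dot m=-1/4$, then $W_{,v}=R-\frac14\ln R+\frac14v+O(1)$, after a shift of $v$. Up to bounded terms, this is the Vaidya-like equation underlying the solution of [4].

## 5 The final approximate solution

Let $Y_\ell,\nu_\ell,\Delta_\ell,\sigma_\ell$ be the series of Sec. 4 truncated after the term $\epsilon^\ell$. The approximate solution of order $\ell$ is the metric (6) with $n=1+z\nu_\ell$ and $\Delta=\Delta_\ell$, together with $R=(1+z)^2/(4z)$ and the evaporation law $4\dot m=-\sigma_\ell$.

Let $u=u_c$ be the outgoing ray that leaves the shell at $z=1/(2M_0)$, where $R\approx M_0/2$. We shall see that it hits the singularity before $v=1$. Restricting to $u\le u_c$ thus removes only a corner of the BH interior next to the shell.

**Theorem.** *Fix $0<\gamma<1$. There are constants $m_*$ and $C$, depending only on $\gamma$, with the following properties.*

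*(i) The series of Sec. 4 are Borel summable, uniformly for $0\le z\le1$. For $m\ge m_*$ their sums define an exact solution of Eqs. (1).*

*(ii) For all sufficiently large $M_0$, the shell solution exists throughout*

$$\mathcal D=\{v\ge0,\ u\le u_c,\ 0<z<1,\ \tau\le\tau_*\}.$$

*Here $\tau_*=4M_0-2\ln M_0+O(1)$ is the time at which $m(\tau)=\lim_{z\to0}\Delta$ first reaches $m_*$.*

*(iii) Throughout $\mathcal D$, and for every $\ell\ge0$,*

$$|Y-Y_\ell|+|\nu-\nu_\ell|+\frac{|\Delta-\Delta_\ell|}{m}+|4\dot m+\sigma_\ell|\ \le\ C\left[\frac{\ell!}{(4\gamma m)^{\ell+1}}+e^{-\gamma\tau}\right],\tag{19}$$

*with the truncated series evaluated at $\epsilon=1/[4m(\tau)]$.*

The right-hand side of (19) also bounds the relative errors of the two metric coefficients in (6). It does not depend on $z$, so it holds equally at FNI, at the horizon and at the singularity. It does not accumulate with time, because the approximation is parametrized by the instantaneous mass.

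Taking $\ell=\lfloor4\gamma m\rfloor$ and using Stirling's formula gives a total error

$$O\big(e^{-4\gamma m}+e^{-\gamma\tau}\big).$$

The term $e^{-\gamma\tau}$ is the transient associated with the onset of Hawking radiation. At fixed $\ell$, it matters only for a time $O(\ln M_0)$ out of a lifetime of about $4M_0$.

## 6 Verification of the approximate solution

We first sum the series and show that the sum solves the field equations. We then bound the shell solution and compare it with the sum. The letter $C$ denotes constants that depend only on $\gamma$.

### 6.1 Summation of the series

We use a weighted convolution algebra, a standard device in Borel summation [11]. For $\lambda>0$, let $\mathcal B$ be the Banach space of pairs $f=(f_0,\check f)$, with $f_0\in\mathbb C$ and $\check f$ holomorphic in $\operatorname{Re}p>-\gamma$, normed by

$$\|f\|=|f_0|+\frac{4\pi}{\lambda}\sup_p\,(1+\lambda^2|p|^2)\,e^{-\lambda|p|}\,|\check f(p)| .$$

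Multiplication is convolution along the segment $[0,p]$, with $(1,0)$ as the unit. Splitting the following integral at its midpoint gives

$$\int_0^{|p|}\frac{dx}{(1+\lambda^2x^2)(1+\lambda^2(|p|-x)^2)}\le\frac{4\pi/\lambda}{1+\lambda^2|p|^2}.$$

Hence the norm is submultiplicative.

The two maps

$$f\mapsto f_0+\sum_{j\ge0}\check f^{(j)}(0)\,\epsilon^{j+1},\qquad f\mapsto f_0+\int_0^\infty e^{-p/\epsilon}\check f(p)\,dp\quad(0<\epsilon\le1/\lambda)\tag{20}$$

are algebra homomorphisms. The second is the Borel sum of the first. Both send $(0,1)$ to $\epsilon$, and both turn the operation $(f_0,\check f)\mapsto(0,p\check f)$ into $\epsilon^2\partial_\epsilon$. We use these symbols in $\mathcal B$ as well. Note that

$$\|\epsilon\|=4\pi/\lambda .$$

Let $\mathcal A$ be the Banach algebra of series $\sum_if_iz^i$, with $f_i\in\mathcal B$ and norm $\sum_i2^i\|f_i\|$. On the $i$-th coefficient, $\Lambda_0$ multiplies the constant part by $1+i$ and the function part by $1+i+p$. In our half-plane,

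$$|1+i+p|\ge(1-\gamma)(1+i).$$

It follows that $\Lambda_0^{-1}$, $\partial_z\Lambda_0^{-1}$ and $\epsilon^2\partial_\epsilon\Lambda_0^{-1}$ are bounded on $\mathcal A$, with bounds independent of $\lambda$. Evaluation at $z=0$ and the divided difference have norm at most $1$.

Put $U=\Lambda_0^{-1}V$. Equation (16) becomes

$$V=V_0+\epsilon\,\widetilde{\mathcal N}(V)$$

in $\mathcal A^3$. By the description of $\mathcal N$ in Sec. 4, the map $\widetilde{\mathcal N}$ is bounded and Lipschitz on the ball $\|V-V_0\|\le1$, uniformly for large $\lambda$. We fix $\lambda$ so large that the right-hand side is a contraction of this ball.

Apply the maps (20) to the fixed point. The first gives a formal solution, which by uniqueness is the series of Sec. 4. The second gives an actual solution of (15), analytic in $|z|<2$. We mark its fields with a hat.

For any $f\in\mathcal A$ and $|z|\le1$, Cauchy's estimate gives $|\partial_p^\ell\check f(p)|\le C\|f\|\,\ell!\,\gamma^{-\ell}e^{\lambda p}$ for $p\ge0$. Integrating by parts $\ell$ times, we find that the Borel sum differs from its truncation by

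$$\Big|\epsilon^\ell\int_0^\infty e^{-p/\epsilon}\,\partial_p^\ell\check f\,dp\Big|\le C\|f\|\,\ell!\,(\epsilon/\gamma)^{\ell+1},\qquad \epsilon\le\frac1{2\lambda}.\tag{21}$$

This applies to $Y$, $\nu$, $zB$ and $\sigma$.

### 6.2 Compliance with the field equations

For $m_*$ large, $\hat\sigma$ is close to $1$. The solution $\hat m(\tau)$ of (14) then exists for all earlier times and grows linearly toward the past. The hatted fields solve (7)–(9) and satisfy

$$\hat\Delta=\hat m+O(1),\qquad |\hat Y|+|\partial_z\hat Y|+|\hat\nu|+|\partial_z\hat\nu|\le C/\hat m .$$

Since $\hat I=O(z)$, it is given by (12). Define $\hat\kappa$ by (12) as well. All four equations (4) then hold, and it remains to check (5). We drop the hats in the rest of this subsection.

Put

$$\Theta=L\ln\Gamma+g\Gamma-2k+2gh=L\ln\frac\Gamma y+\frac\Gamma y-2k+2gh .$$

Using (4) and $(Lf)'=Lf'+g\Gamma f'$, we obtain $\mathcal C'=\Gamma\Theta$ and

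$$\frac{\Theta'}{\Gamma}=\Big(1-\frac1{y^2}\Big)(1-gy)+\Big(g+\frac1y\Big)\Big(y+\frac1y-2g\Big)-2+2g^2=0 .$$

Along each ingoing ray, therefore, $\Theta$ is constant and $\mathcal C=k\Theta+\text{const}$.

Follow such a ray to the past. Then $z\to0$ exponentially, $m$ grows linearly, and $k\to\infty$. Equation (13) gives $\mathcal C=O(zm)\to0$. Hence $\Theta=\mathcal C=0$.

Now define $X$, $S$ and $u$ by

$$dX=y\,dW+(k-hy)\,dv,\qquad S=\ln R+2(X-R),\qquad du=\Gamma e^{-S}(h\,dv-dW).$$

The first one-form is closed by (4), and the second is closed because $\Theta=0$. With these definitions, (4) and (5) are exactly Eqs. (3). This proves part (i).

### 6.3 Bounds for the shell solution

Let $\Delta_0$ be a large constant, to be fixed in Sec. 6.4, and let $M_0\gg\Delta_0$. Let $\mathcal U$ be the set of points with $v\ge0$ and $u\le u_c$ in whose past rectangle $(-\infty,u]\times[0,v]$ the solution exists and satisfies

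$$R>1,\qquad W_{,u}<0,\qquad \Delta>\Delta_0,\qquad -1<Y<\tfrac18 .$$

By Appendix A, these conditions hold near PNI for bounded $v$. The constants below do not depend on $\Delta_0$ or $M_0$.

**Bounds on $Y$.** In $\mathcal U$ we have $1/2<y<5$. Equations (12) give $0\le I\le Cz$, and then

$$|\nu|+|a|+|\Psi|+|\Sigma|\le C,\qquad C^{-1}\le\Gamma\le C .$$

On the shell $\rho=0$, so $Y=-1/[2(1-z)]$ there, which lies in $[-\frac34,-\frac12]$. Equation (11) yields

$$-\tfrac34-C/\Delta_0\le Y\le C/\Delta_0 .$$

For large $\Delta_0$, the assumed bounds on $Y$ are therefore never approached.

**Bounds on $\Delta$.** We have $\mu=\Delta+O(1)$. Equations (8), (10) and (13) give

$$|\nabla\mu|\le C,\qquad |\partial_z\mu|\le C\Delta,\qquad \Big|\frac{d\mu}{d\tau}\Big|=\Big|\nabla\mu-\frac{(1-z)^2}{4\Delta}\partial_z\mu\Big|\le C .\tag{22}$$

On the shell $k_{,u}=-e^{-u}=R_{,u}$, so the PNI data give $\mu=M_0$ there.

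An outgoing ray starting at $z\le1/(16M_0)$ has $dz/d\tau\le-1/(32M_0)$ as long as $\Delta\le2M_0$. It therefore lasts at most two units of $\tau$. All other outgoing rays start at $\tau\ge-\ln4$. Thus (22) implies

$$|\Delta-M_0|\le C\big(1+\max(\tau,0)\big)\quad\text{in }\mathcal U.\tag{23}$$

**Extent of the solution.** Let $\tau_1$ be the infimum of $\tau$ over points of $\mathcal U$ with $\Delta\le2\Delta_0$, and set $\tau_1=\infty$ if there are none. By (23), $\tau_1\ge M_0/C$.

Consider the part of $\mathcal U$ with $\tau<\tau_1$. On bounded sets of $(u,v)$ where $R$ stays away from $1$, the quantities $h$ and $k$ are bounded. So is $\ln(-W_{,u})$, because $L\ln(-W_{,u})=g\Gamma$. Hence $W$, $X$ and their first derivatives are bounded. The standard local existence theorem for the semilinear characteristic problem (3) then continues the solution, and all the conditions defining $\mathcal U$ persist.

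Near $z=1$, both null families have $dz/d\tau\ge1/2$ and quickly reach $z=1$. This boundary is therefore spacelike, and no null boundary emanates from it. Consequently, for $\tau<\tau_1$, the only future boundaries of $\mathcal U$ are $z=1$ and $u=u_c$.

On the ray $u=u_c$, for $v\le1$, Eq. (23) gives $h\le R-M'$, where $M'=M_0-C\ln M_0$. While $h<0$ we have $R_{,v}\le h$. Hence

$$R\le M'-\big(M'-\tfrac12M_0-O(1)\big)e^v .$$

The right-hand side is negative at $v=1$, so this ray reaches $R=1$ earlier.

As $z$ decreases along a slice, $v$ increases and $u$ decreases. Each point of $\mathcal U$ with $\tau<\tau_1$ is thus joined to $z=0$ by a slice segment inside $\mathcal U$. By (22), the limit $m(\tau)$ exists, is Lipschitz, and satisfies

$$C^{-1}m\le\Delta\le Cm .$$

If $\tau_1$ is finite, this inequality and the bound on $\nabla\Delta$ show that $m\le C(2\Delta_0+1)$ at some time before $\tau_1$. We choose $m_*$ larger than this value. The solution then exists in $\mathcal D$, with $\Delta>2\Delta_0$ there. Finiteness of $\tau_*$ is shown in Sec. 6.4.

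**Limits at FNI.** The definitions give

$$\rho_{,v}=\kappa-\frac{1-z}2+\frac{2z\Delta}{1-z},\qquad \nabla\rho=\frac{1-z}2+(1-z)^2Y,\qquad e^{2\rho}=\Gamma\,\frac{R-1}{R}\,\tau_{,u}.\tag{24}$$

The first relation implies $|d\rho/d\tau|\le C$ for $z\le1/2$. By (11), outgoing rays reach $z=0$ transversally. Hence $\tau$, $\rho$ and $Y$ converge as $v\to\infty$, locally uniformly in $u$.

By the last relation in (24), the limit of $\tau$ is a $C^1$ function of $u$ with positive derivative. So $Y$ extends continuously to $z=0$. By (12) the same holds for $\nu$, and the limit of (8) gives (14).

### 6.4 Error estimate

Fix $\tau_f\le\tau_*$, and shift the summed solution in time so that $\hat m(\tau_f)=m(\tau_f)$. Write $\delta Y=Y-\hat Y$, and similarly for the other fields, always at the same $(\tau,z)$. The quantity

$$\mathcal E=\sup_{\mathcal D\cap\{\tau\le\tau_f\}}e^{\gamma\tau}|\delta Y|$$

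is finite, since both solutions are bounded.

Because $\gamma<1$, the integrals (12) give $|\delta I|\le Cz\,\mathcal Ee^{-\gamma\tau}$ and

$$|\delta\nu|+|\delta a|+|\delta\Psi|+|\delta\Sigma|\le C\mathcal Ee^{-\gamma\tau}.\tag{25}$$

Integrating the difference of the two equations (14) backward from $\tau_f$ gives $|\delta m|\le C\mathcal Ee^{-\gamma\tau}$.

Both solutions obey (13) with $\mathcal C=0$, so

$$\partial_z\,\delta\mu=(E\nu-2za)\,\delta\Delta+\hat\Delta\,(E\,\delta\nu-2z\,\delta a)+\delta\beta .$$

Here $\delta\Delta=\delta\mu+z^2\delta a$ and $\delta\mu|_{z=0}=\delta m$. Gronwall's inequality along the slice yields

$$|\delta\Delta|\le C\,\hat m\,\mathcal Ee^{-\gamma\tau}.\tag{26}$$

Finally, subtract the two equations (11). Along the outgoing rays of the shell solution,

$$\frac{d\,\delta Y}{d\tau}+\delta Y=\frac{\delta\Sigma}{4\Delta}-\big[\hat\Sigma+(1-z)^2\partial_z\hat Y\big]\frac{\delta\Delta}{4\Delta\hat\Delta}.$$

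By (25) and (26), the right-hand side is at most $C\mathcal Ee^{-\gamma\tau}/\Delta_0$ in absolute value.

Each ray starts on the shell at a time $\tau_0\le\ln2$, with $|\delta Y|\le C$. Integration gives

$$e^{\gamma\tau}|\delta Y|\le Ce^{\gamma\tau_0}+C\mathcal E/\Delta_0\le C+C\mathcal E/\Delta_0 .$$

We now fix $\Delta_0$ so large that $C/\Delta_0\le1/2$. Then $\mathcal E\le C$, independently of $\tau_f$ and $M_0$. At $\tau=\tau_f$ the two masses agree, so (25), (26) and (21) give (19). This proves part (iii).

In particular,

$$4\dot m=-1-\frac1{2m}+O(m^{-2}+e^{-\gamma\tau}),$$

and $m(0)=M_0+O(1)$ by (23). Integrating $d(4m-2\ln m)/d\tau$ gives, for $\tau\ge0$,

$$\tau=4(M_0-m)-2\ln(M_0/m)+O(1).\tag{27}$$

This gives the value of $\tau_*$ in part (ii) and completes the proof. ∎

## 7 Horizon and singularity

The apparent horizon is the locus $h=0$, that is, $R-1=\Delta$. There $z\Delta\le1/4$, so (22) gives $R=m+O(1)$. Combining this with (27) and the definition of $\tau$, we find

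$$R_{AH}=M_0-\frac v4+\frac34\ln\frac{R_{AH}}{M_0}+O(1).$$

The coefficient of the logarithmic term in the horizon radius was left undetermined in [4].

The Ricci scalar $\mathcal R=8e^{-2\rho}\rho_{,uv}$ follows from (1):

$$\mathcal R=\frac{4R}{R-1}\Big[1-\frac{h}{\Gamma\,(R-1)}\Big].$$

As $z\to1$ we have $h\to-\Delta$ and $E\to4/e$. Therefore

$$\lim_{R\to1}(R-1)^2\,\mathcal R=\frac{e\,\Delta}{n}\Big|_{z=1}=e\,m\,\big[1+O(m^{-1}+e^{-\gamma\tau})\big].$$

The boundary $z=1$ is thus a curvature singularity, of the type described in [3,6]. Equation (19) determines its strength to every order in $1/m$.

## 8 Null infinity

By (6), the metric tends to $-d\tau\,dv$ at FNI, so $\tau$ is an affine parameter there. By (24), $R-R_{,v}=\mu+\rho_{,v}\to m+\frac12$. Consequently

$$R=M_0e^{v-\tau(u)}+m+\tfrac12+o(1),\qquad \omega\equiv\frac d{d\tau}\ln\frac{d\tau}{du}=1+2Y(\tau,0),$$

where $\tau(u)$ is the limiting value of $\tau$ on the ray $u$.

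We use the definitions collected in [7]. The traditional Bondi mass and outflux are

$$M_B=m+\tfrac12+\dot m,\qquad T=-\dot M_B=\tfrac14\omega^2+\tfrac12\dot\omega .$$

The mass and outflux of Ashtekar, Taveras and Varadarajan [12] are

$$M_A=M_B+\tfrac12\omega,\qquad T_A=\tfrac14\omega^2 .$$

For the summed solution, Appendix B gives

$$\omega=1+\epsilon-\tfrac52\epsilon^2+\tfrac{41}6\epsilon^3-\tfrac{463}{24}\epsilon^4+O(\epsilon^5),\qquad \sigma=1+2\epsilon-4\epsilon^2+O(\epsilon^3).$$

Using $\partial_\tau=\sigma\epsilon^2\partial_\epsilon$, we obtain, with remainders $O(\epsilon^5)$,

$$\begin{aligned}
4T&=1+2\epsilon-2\epsilon^2+\tfrac83\epsilon^3-\tfrac{17}3\epsilon^4, &\frac1{2M_B}&=2\epsilon-2\epsilon^2+6\epsilon^3-18\epsilon^4,\\
4T_A&=1+2\epsilon-4\epsilon^2+\tfrac{26}3\epsilon^3-\tfrac{56}3\epsilon^4, &\frac1{2M_A}&=2\epsilon-6\epsilon^2+18\epsilon^3-52\epsilon^4 .
\end{aligned}$$

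Eliminating $\epsilon$ and restoring $K$ gives

$$T=\frac K4\Big[1+x-\frac5{12}x^3+\frac7{48}x^4+O(x^5)\Big],\qquad x=\frac K{2M_B},\tag{28}$$

$$T_A=\frac K4\Big[1+w+\frac{w^2}2+\frac{w^3}3+\frac5{24}w^4+O(w^5)\Big],\qquad w=\frac K{2M_A}.\tag{29}$$

For the shell solution, (29) holds with an additional error $O(e^{-\gamma\tau})$, by (19). The outflux $T$ involves one more derivative. For it, the bounds on $\delta m$ and $\delta\dot m$ in Sec. 6.4 show that the energy radiated during $[\tau-1,\tau]$ agrees with that of the summed solution up to $O(e^{-\gamma\tau})$.

Equation (28) has no $x^2$ term, as conjectured in [8]. It also shows that the value $-5/12$ reported there is exact.

The logarithmic fit of APR [7] is $T_A=\frac K4[1-\ln(1-w)]$. By (29), it is correct through third order but is not exact: the fourth-order coefficient is $5/24$ rather than $1/4$.

## 9 Summary

In the coordinates $(\tau,z)$, the evaporating CGHS black hole is described by a single series in $1/m$, generated by the quadratures (17) and beginning with (18). The series is Borel summable to an exact solution. Its truncations approximate the collapsing-shell spacetime with the error (19), uniformly from FNI to the singularity. Relative to [4], the order is now arbitrary, the restriction $R\gg K$ is removed, and the error bound is global and proved. The series also gives the outflux expansions (28) and (29).

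The theorem does not cover the final stage $m<m_*$ or the interior corner $u>u_c$, and we have not optimized $m_*$. The initial transient, which [4] describes at first order, is only bounded here. We have not determined whether the series itself diverges.

## Appendix A: The solution near past null infinity

Write $X=R_{cl}+\tilde X$ and $S=v-u+\tilde S$, and recover $R$ from $R-\frac12\ln R=X-\frac12S$. The evolution equations are

$$\tilde X_{,uv}=-e^{v-u}\big(e^{\tilde S}-1\big),\qquad \tilde S_{,uv}=\frac{Re^S+R_{,u}R_{,v}}{2R^2(R-1)}.$$

Both unknowns vanish at $v=0$ and as $u\to-\infty$. On $u\le u_1$, $0\le v\le v_1$, we use the norm

$$\sup e^{-2u}\big(|\tilde S|+|\tilde S_{,u}|+|\tilde S_{,v}|\big).$$

Constants in this appendix may depend on $M_0$ and $v_1$.

For $\tilde S$ in a fixed ball, integrating the first equation shows that $\tilde X$, $\rho$, $R-R_{cl}$ and their first derivatives are $O(e^u)$. Their Lipschitz constants with respect to $\tilde S$ are also $O(e^u)$.

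The right-hand side of the second equation is then $\frac12M_0e^{2(u-v)}+O(e^{3u})$, with Lipschitz constant $O(e^{3u})$. For $u_1$ sufficiently negative, its double integral is a contraction of a suitable ball. This gives a unique solution with the stated fall-off. Higher derivatives follow by differentiating the integral equations.

By the evolution equations, the $uu$ constraint is independent of $v$, and it holds on the shell. The $vv$ constraint is independent of $u$ and equals

$$\tilde X_{,vv}+R_{cl,vv}-R_{,v}S_{,v}-\rho_{,v}^2=O(e^u),$$

so it vanishes too.

The same estimates give the following limits at PNI, uniformly for $v\le v_1$:

$$\Gamma\to1,\qquad Y\to-\tfrac12,\qquad I\to0,\qquad \kappa\to\tfrac12,\qquad \mu\to M_0 .$$

## Appendix B: Calculating the coefficients

A superscript $(j)$ denotes the coefficient of $\epsilon^j$, and $A\equiv zB$. The first equation in (15) and the definition of $P$ give

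$$(1+z\partial_z)Q^{(j)}=\tfrac12E_zn^{(j)}+\partial_z\big[(1-z)^2Y^{(j)}\big]-\sum_{i=1}^{j-1}i\,\sigma^{(j-1-i)}Q^{(i)},\tag{30}$$

$$Y^{(j+1)}=Q^{(j)}-\sum_{i=1}^jA^{(j-i)}Y^{(i)} .$$

We display only the Taylor coefficients in $z$ that are needed.

**Order 0.** Here $n^{(0)}=\sigma^{(0)}=1$ and $J^{(0)}=0$. We find

$$Q^{(0)}=Y^{(1)}=\frac{E-1}{2z}=\tfrac12-\tfrac14z-\tfrac1{12}z^2+\tfrac5{48}z^3,\qquad A^{(0)}=\tfrac32z-\tfrac1{12}z^2 .$$

**Order 1.** We have $n^{(1)}=-4zY^{(1)}=-2z+z^2$, so $\sigma^{(1)}=2$, $\Psi^{(1)}=-2+3z$ and $A^{(1)}=3z$. Also $J^{(1)}(0)=1$. The right-hand side of (30) is $-\frac54+\frac56z+\frac{25}{16}z^2$. Hence

$$Q^{(1)}=-\tfrac54+\tfrac5{12}z+\tfrac{25}{48}z^2,\qquad Y^{(2)}=-\tfrac54-\tfrac13z+\tfrac{15}{16}z^2 .$$

**Order 2.** We have $n^{(2)}=-4zY^{(2)}-zJ^{(1)}=4z$, so $\sigma^{(2)}=-4$. The right-hand side of (30) is $\frac{41}{12}+\frac{55}{24}z$. Hence

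$$Q^{(2)}=\tfrac{41}{12}+\tfrac{55}{48}z,\qquad Y^{(3)}=\tfrac{41}{12}+\tfrac{73}{48}z .$$

**Order 3.** At $z=0$, Eq. (30) gives

$$Y^{(4)}(0)=Q^{(3)}(0)=\Big(\frac{73}{48}-\frac{41}6\Big)-2\Big(-\frac54\Big)-2\cdot\frac{41}{12}=-\frac{463}{48}.$$

## References

[1] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, Phys. Rev. D **45**, R1005 (1992).

[3] J. G. Russo, L. Susskind and L. Thorlacius, Phys. Lett. B **292**, 13 (1992).

[4] A. Ori, Phys. Rev. D **82**, 104009 (2010); arXiv:1007.3856.

[5] A. Ori, *Flux-conserving hyperbolic systems and two-dimensional evaporating black holes*, arXiv:1006.1622.

[6] D. Levanony and A. Ori, *Interior design of a two-dimensional semiclassic black hole*, arXiv:0910.2333.

[7] A. Ashtekar, F. Pretorius and F. M. Ramazanoglu, Phys. Rev. D **83**, 044040 (2011); Phys. Rev. Lett. **106**, 161303 (2011).

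[8] L. Dori and A. Ori, *Finite-mass correction to 2D black-hole evaporation rate*, arXiv:1201.6386.

[9] A. Zenginoğlu, Class. Quantum Grav. **25**, 145002 (2008).

[10] A. Bilal and C. G. Callan, Nucl. Phys. B **394**, 73 (1993); S. P. de Alwis, Phys. Lett. B **289**, 278 (1992).

[11] O. Costin, *Asymptotics and Borel Summability* (Chapman & Hall/CRC, 2009); D. Sauzin, *Introduction to 1-summability and resurgence*, arXiv:1405.0356.

[12] A. Ashtekar, V. Taveras and M. Varadarajan, Phys. Rev. Lett. **100**, 211302 (2008).
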